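\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title{Profinite Non-Rigidity of Circle Bundles and the K\"ahler Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

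\begin{document}

\begin{abstract}
Du, Hao and Zhu proved that a K\"ahler group and a non-K\"ahler group, both
finitely presented and residually finite, can have the same profinite
completion. We give a short proof that needs no arithmetic lattices, no
congruence subgroup property and no harmonic maps. Our examples are the
fundamental groups of two circle bundles over a power of the surface of genus
three.
\end{abstract}

\maketitle

\section{Introduction}

The profinite completion of the fundamental group of a smooth complex projective
variety is an algebraic invariant of the variety. In 1964, Serre \cite{Serre}
showed that the fundamental group itself is not: Galois conjugate varieties can
have different fundamental groups. Both groups in such an example are
\emph{K\"ahler}, that is, fundamental groups of compact K\"ahler manifolds. This
leaves the following question, which is attributed in \cite{DHZ} to Arapura and
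to Libgober.

\begin{question}
Can one tell from the finite quotients of a residually finite group whether it is
K\"ahler?
\end{question}

Du, Hao and Zhu showed that one cannot. The purpose of this paper is to give a
simpler proof of their theorem (the groups are specified in
Theorem~\ref{thm:explicit}).

\begin{mainthm}[{\cite[Theorem 1]{DHZ}}]\label{thm:main}
Among finitely presented, residually finite groups there are infinitely many
pairs $(G_1,G_2)$ with $\widehat G_1\cong\widehat G_2$ in which $G_1$ is K\"ahler
and $G_2$ is not.
\end{mainthm}

The groups in \cite{DHZ} are arithmetic lattices in products of spin groups.
Their completions are computed from the local theory of quadratic forms and
Kneser's congruence subgroup theorem \cite{Kneser}. The second lattice is shown
not to be K\"ahler by a theorem of Delzant and Py \cite{DP}, which rests on
harmonic maps.

We use central extensions of products of surface groups instead. Let $\Sigma$ be
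the closed surface of genus three. We write an endomorphism $A$ of
$H^1(\Sigma;\Z)$ into the Euler class of a circle bundle over $\Sigma^r$. The
finite quotients of the fundamental group of this bundle depend only on the
symplectic conjugacy classes of $A$ modulo each integer. On the other hand, if
the group is K\"ahler, then $A$ must respect the Hodge decomposition of some
Riemann surface. We apply this to the two matrices
\begin{equation}\label{eq:T}
T_1=R\oplus(-R)\oplus(-R),\qquad T_2=R\oplus R\oplus R,\qquad\text{where }
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
They are conjugate modulo every $n$, because $n-1$ is a sum of four squares. The
first is induced by an automorphism of a Riemann surface, and a linear section of
the associated $\C^*$-bundle is a projective surface with the required
fundamental group. The second would force a holomorphic map of degree one from a
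surface of genus three to a torus. Apart from basic topology and Hodge theory,
the proof uses only Lagrange's theorem and the four standard results stated in
Section~\ref{sec:prelim}.

\begin{remark}
Several of the ingredients have been used before. The realization of central
extensions in Lemma~\ref{lem:join} is the construction that gives nilpotent
K\"ahler groups in the work of Sommese--Van de Ven \cite{SV}, Campana \cite{Cam}
and Carlson--Toledo \cite{CT}. The Hodge type of an extension class serves as an
obstruction in \cite{CT} and in Reznikov's paper \cite[\S11]{Rez}. Wilkes
\cite{Wil} and Piwek \cite{Piw} compare completions of central extensions through
their classes with finite coefficients. Integer matrices that are conjugate
modulo every $n$ give the torus bundles of Stebe \cite{Ste} and Funar \cite{Fun}.
Sums of four squares are used to change a signature by Aka \cite{Aka} and in
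\cite{DHZ}. Lemma~\ref{lem:nocurve} is a case of the classical fact that a
Jacobian is not a polarized product. To our knowledge, the classes \eqref{eq:c}
and their use for this problem are new.
\end{remark}

\begin{remark}
Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV} proved that a product
of surface groups is determined by its completion among residually finite
K\"ahler groups. Our examples differ from such a product only by an infinite
cyclic center. The paper \cite{DHZ} also classifies the real forms that contain
profinitely isomorphic lattices. That is a separate result, and we do not treat
it.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a closed oriented surface of genus $3$, with fundamental group
$\Pi$ and orientation class $\omega\in H^2(\Sigma;\Z)$. The lattice
$H=H^1(\Sigma;\Z)$ carries the unimodular symplectic form given by
$x\cup y=\langle x,y\rangle\,\omega$. We write $H_\R=H\otimes\R$.

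\subsection{Finite quotients and mapping classes}

\begin{theorem}[\cite{DFPR}]\label{thm:DFPR}
Two finitely generated groups with the same finite quotients have isomorphic
profinite completions.
\end{theorem}

The next statement combines the surjectivity of the mapping class group onto
$\Sp_6(\Z)$ \cite[Theorem 6.4]{FM} with that of $\Sp_6(\Z)\to\Sp_6(\Z/n)$
\cite{NS}.

\begin{theorem}\label{thm:mcg}
For $n\ge2$, every symplectic automorphism of $H/nH$ is induced by an
orientation-preserving diffeomorphism of $\Sigma$.
\end{theorem}

\subsection{K\"ahler manifolds}

We need the Lefschetz hyperplane theorem in its quasi-projective form.

\begin{theorem}[{\cite[Theorem 1.1.3]{HL}, \cite[Part II, \S5.1]{GM}}]
\label{thm:lef}
Let $U\subset\PP^m$ be a smooth, connected, locally closed subvariety of
dimension at least $3$. A general hyperplane section $U'$ of $U$ is smooth and
connected, and $\pi_1(U')\to\pi_1(U)$ is an isomorphism.
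\end{theorem}

A \emph{marked curve} will mean a compact Riemann surface $C$ together with an
isomorphism $\pi_1(C)\cong\Pi$. We also need Catanese's version of the
Siu--Beauville theorem. His proof derives it from Hodge theory and the
Castelnuovo--de Franchis theorem.

\begin{theorem}[{\cite[Theorem 4.3]{Cat}}]\label{thm:cat}
Let $X$ be a compact K\"ahler manifold. Every surjection $\pi_1(X)\to\Pi$ with
finitely generated kernel is induced by a holomorphic map from $X$ to a marked
curve.
\end{theorem}

Recall that the \emph{Weil operator} $W$ of a compact K\"ahler manifold acts on
$H^{p,q}$ by $i^{p-q}$. It is real, respects cup products, and commutes with
holomorphic pullbacks. A class of degree two has type $(1,1)$ exactly when $W$
fixes it.

A marking of $C$ identifies the cohomology rings of $C$ and $\Sigma$, and the
orientation class of $C$ becomes $\pm\omega$. The Weil operator of $C$ thus gives
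a symplectic automorphism $J$ of $H_\R$ with $J^2=-1$. By the Riemann bilinear
relations, the quadratic form $\langle x,Jx\rangle$ is definite.

\section{Profinitely Isomorphic Central Extensions}

\subsection{Circle bundles over products of surfaces}

For $c\in H^2(\Sigma^r;\Z)$, let $\Gamma(c)$ be the fundamental group of the
circle bundle over $\Sigma^r$ with Euler class $c$. Since $\Sigma^r$ is
aspherical, this is the central extension
\[
1\longrightarrow\Z\longrightarrow\Gamma(c)\longrightarrow\Pi^r\longrightarrow1
\]
with class $c\in H^2(\Pi^r;\Z)$.

\begin{lemma}\label{lem:rf}
The group $\Gamma(c)$ is finitely presented and residually finite, and it has
cohomological dimension $2r+1$.
\end{lemma}

\begin{proof}
The circle bundle is a closed aspherical manifold of dimension $2r+1$, so only
residual finiteness needs proof. The ring $H^*(\Sigma^r;\Z)$ is generated in
degree one. Hence $c=\sum_{k=1}^m u_k\cup v_k$ for some homomorphisms
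$u_k,v_k\colon\Pi^r\to\Z$, which we collect in a row $u$ and a column $v$. Then
$\Gamma(c)$ is the set $\Z\times\Pi^r$ with the product
$(s,x)(t,y)=(s+t+u(x)v(y),\,xy)$. The homomorphism
\[
(s,x)\longmapsto\left(x,\begin{pmatrix}1&u(x)&s\\0&I_m&v(x)\\0&0&1\end{pmatrix}
\right)
\]
embeds it in the residually finite group $\Pi^r\times\mathrm{GL}_{m+2}(\Z)$.
\end{proof}

Let $p_k\colon\Sigma^r\to\Sigma$ be the projections and put
$\omega_k=p_k^*\omega$. The K\"unneth formula reads
\[
H^2(\Sigma^r;\Z)=\bigoplus_k\Z\,\omega_k\ \oplus\ \bigoplus_{k<l}H\otimes H,
\]
where $x\otimes y$ in the summand $(k,l)$ stands for $p_k^*x\cup p_l^*y$. We
identify $H\otimes H$ with $\End(H)$ by sending $x\otimes y$ to
$\langle y,\cdot\rangle\,x$, and we write $[A]_{kl}$ for the class given by
$A\in\End(H)$ in the summand $(k,l)$. If $S$ and $S'$ are symplectic, over $\Z$
or over $\R$, then $\langle S'y,\cdot\rangle=\langle y,S'^{-1}\cdot\rangle$, so
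\begin{equation}\label{eq:action}
S\otimes S'\ \text{ acts by }\ A\longmapsto SAS'^{-1}.
\end{equation}

Fix integers $r\ge5$ and $N\ge1$. For $A\in\End(H)$, define
\begin{equation}\label{eq:c}
\begin{aligned}
\gamma(A)&=[I]_{12}+[I]_{23}+[A]_{13},\\
c(A)&=\gamma(A)+N(\omega_1+\omega_2+\omega_3)-N(\omega_4+\dots+\omega_r).
\end{aligned}
\end{equation}

\subsection{Construction of the two groups}\label{sec:construction}

We first realize $T_1$ on a Riemann surface. Take three copies $E_1,E_2,E_3$ of
the torus $E=\C/\Z[i]$. Let $\sigma$ act by $z\mapsto-iz$ on $E_1$, and by
$w\mapsto iw$ on $E_2$ and $E_3$. It fixes the points $0$ and $(1+i)/2$ of each
torus. Form a connected sum by attaching $E_2$ at one fixed point of $E_1$ and
$E_3$ at the other, using the origins of $E_2$ and $E_3$. In flat coordinates
$z,w$ centered at the two points being joined, this means removing the discs
$|z|,|w|\le\varepsilon/2$ and identifying the annuli
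$\varepsilon/2<|z|,|w|<2\varepsilon$ by $zw=\varepsilon^2$. The result is a
Riemann surface $C$ of genus $3$. Since $(-iz)(iw)=zw$, the three rotations fit
together to a holomorphic automorphism $\sigma$ of $C$.

From now on $\Sigma$ is the oriented surface underlying $C$. Then $H$ is the
orthogonal sum of the $H^1(E_k;\Z)$, compatibly with $\sigma$. Let $a_k,b_k\in H$
correspond to the real and imaginary parts of the standard $1$-form on $E_k$, so
that $\langle a_k,b_k\rangle=1$. We read the matrices \eqref{eq:T} in the basis
$a_1,b_1,a_2,b_2,a_3,b_3$. The rotation by $-i$ acts by $a\mapsto b$,
$b\mapsto-a$, which is $R$, and the rotation by $i$ acts by $-R$. Thus
$\sigma^*=T_1$. Our groups are
\[
G_1=\Gamma(c(T_1)),\qquad G_2=\Gamma(c(T_2)).
\]

\begin{lemma}\label{lem:conj}
For every $n\ge2$, the matrices $T_1$ and $T_2$ are conjugate in $\Sp(H/nH)$.
\end{lemma}

\begin{proof}
Identify $a_2,b_2,a_3,b_3$ with the quaternions $1,\qi,\qj,\qk$. On their span,
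$T_1x=-\qi x$ and $T_2x=\qi x$, and $\langle x,y\rangle$ is the Euclidean inner
product $(\qi x)\cdot y$. By Lagrange's theorem there is a quaternion $q$ with
integer coordinates and $|q|^2=n-1$. Put $Sx=\qj xq$. Since $\qi\qj=-\qj\qi$, we
have $ST_1=T_2S$ and
\[
\langle Sx,Sy\rangle=-(\qj\qi xq)\cdot(\qj yq)=-|q|^2\langle x,y\rangle
\equiv\langle x,y\rangle\pmod n.
\]
Extend $S$ by the identity on $a_1$ and $b_1$, where $T_1$ and $T_2$ agree.
\end{proof}

\begin{proposition}\label{prop:profinite}
The profinite completions of $G_1$ and $G_2$ are isomorphic.
\end{proposition}

\begin{proof}
Let $n\ge2$. By Lemma~\ref{lem:conj} and Theorem~\ref{thm:mcg}, some
orientation-preserving diffeomorphism $\phi$ of $\Sigma$ acts on $H$ by a matrix
$S$ with $ST_1S^{-1}\equiv T_2\pmod n$. The diffeomorphism
$\Phi=\phi\times\dots\times\phi$ of $\Sigma^r$ fixes each $\omega_k$, so
\eqref{eq:action} gives
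\[
\Phi^*c(T_1)=c(ST_1S^{-1})\equiv c(T_2)\pmod n.
\]
The quotient $\Gamma(c)/n\Z$ is the central extension of $\Pi^r$ by $\Z/n$ with
class $c\bmod n$. Therefore $G_1/n\Z\cong G_2/n\Z$. Every finite quotient of
$G_1$ or $G_2$ kills $n\Z$ for some $n\geq 2$, so the two groups have the same
finite quotients, and Theorem~\ref{thm:DFPR} applies.
\end{proof}

\section{K\"ahlerness of the Central Extensions}

One computation is used for both groups.

\begin{lemma}\label{lem:hodge}
Let $C_1,\dots,C_s$, with $s\ge3$, be marked curves with Weil operators
$J_1,\dots,J_s$. The class $\gamma(A)$ has type $(1,1)$ on
$C_1\times\dots\times C_s$ if and only if $J_1=J_2=J_3$ and $J_1A=AJ_1$.
\end{lemma}

\begin{proof}
The Weil operator of the product acts by $J_k\otimes J_l$ on the summand $(k,l)$.
By \eqref{eq:action},
\[
W\gamma(A)=[J_1J_2^{-1}]_{12}+[J_2J_3^{-1}]_{23}+[J_1AJ_3^{-1}]_{13}.
\]
Compare this with $\gamma(A)$ in each summand.
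\end{proof}

\subsection{The K\"ahler group}

The following lemma is known \cite{SV,Cam,CT}. We include its proof.

\begin{lemma}\label{lem:join}
Let $L_1,L_2$ be very ample line bundles on smooth connected projective varieties
$X_1,X_2$ of dimension at least $2$. The complement of the zero section in
$L_1\boxtimes L_2^{-1}$ has the same fundamental group as some smooth projective
surface.
\end{lemma}

\begin{proof}
Embed $X_k$ in a space of lines $\PP(V_k)$ so that $L_k^{-1}$ is the tautological
bundle, and put
\[
U=\{[v_1:v_2]\in\PP(V_1\oplus V_2):\ v_k\ne0\text{ and }[v_k]\in X_k
\text{ for }k=1,2\}.
\]
A point of $U$ over $(x_1,x_2)\in X_1\times X_2$ is the graph of an isomorphism
from the line $x_1$ to the line $x_2$. So $U$ is the complement of the zero
section in $L_1\boxtimes L_2^{-1}$. It is smooth and connected, of dimension
$d=\dim X_1+\dim X_2+1$. Its boundary $\overline U\setminus U=X_1\sqcup X_2$ has
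dimension at most $d-3$. The intersection of $\overline U$ with $d-2$ general
hyperplanes is therefore a projective surface contained in $U$. By
Theorem~\ref{thm:lef}, applied $d-2$ times, this surface is smooth and connected
and has the fundamental group of $U$.
\end{proof}

\begin{proposition}\label{prop:kahler}
If $N$ is large enough, then $G_1$ is the fundamental group of a smooth
projective surface.
\end{proposition}

\begin{proof}
Let $C$ and $\sigma$ be as in Section~\ref{sec:construction}. Since $\sigma$ is
holomorphic, $T_1=\sigma^*$ commutes with the Weil operator of $C$. By
Lemma~\ref{lem:hodge}, the integral class $\gamma(T_1)$ on $C^3$ has type
$(1,1)$, so it is the Chern class of a holomorphic line bundle. The classes
$\omega_1+\omega_2+\omega_3$ on $C^3$ and $\omega_4+\dots+\omega_r$ on $C^{r-3}$
are ample. Hence, for large $N$, there are very ample bundles $L_1$ on $C^3$ and
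$L_2$ on $C^{r-3}$ with
\[
c_1(L_1)=\gamma(T_1)+N(\omega_1+\omega_2+\omega_3),\qquad
c_1(L_2)=N(\omega_4+\dots+\omega_r).
\]
The bundle $L_1\boxtimes L_2^{-1}$ has Chern class $c(T_1)$, so the complement of
its zero section has fundamental group $G_1$. As $r-3\ge2$, Lemma~\ref{lem:join}
applies.
\end{proof}

\subsection{The non-K\"ahler group}

\begin{lemma}\label{lem:nocurve}
The matrix $T_2$ does not commute with the Weil operator of any marked curve.
\end{lemma}

\begin{proof}
Suppose that it commutes with the Weil operator $J$ of a marked curve $C'$. Since
$J^2=T_2^2=-1$, the operator $JT_2$ is an involution, and its eigenspace
decomposition is
\[
H_\R=\ker(J-T_2)\oplus\ker(J+T_2).
\]
The form $\langle x,T_2x\rangle$ is the sum of the squares of the coordinates of
$x$. So the definite form $\langle x,Jx\rangle$ is positive on the first summand
and negative on the second. One summand must be zero, that is, $J=\pm T_2$.

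In particular $Ja_1=\pm b_1$. The class $a_1-iJa_1=a_1\mp ib_1$ is an
$i$-eigenvector of $J$, so it is the class of a holomorphic $1$-form. The periods
of this form lie in $\Z[i]$, and integrating it gives a holomorphic map
$h\colon C'\to E=\C/\Z[i]$. This map pulls the orientation class of $E$ back to
$\mp\,a_1\cup b_1=\mp\,\omega$. So $h$ has degree one and is an isomorphism. This
is impossible, because $C'$ has genus $3$.
\end{proof}

\begin{proposition}\label{prop:notkahler}
The group $G_2$ is not K\"ahler.
\end{proposition}

\begin{proof}
Suppose that $G_2=\pi_1(X)$ with $X$ compact K\"ahler. Each of the $r$
projections $G_2\to\Pi$ is surjective. Its kernel is an extension of $\Pi^{r-1}$
by $\Z$, and so is finitely generated. Theorem~\ref{thm:cat} gives marked curves
$C_1,\dots,C_r$ and a holomorphic map
\[
f\colon X\longrightarrow Y=C_1\times\dots\times C_r
\]
that induces the projection $G_2\to\Pi^r$. As $Y$ is aspherical, $f^*$ is the
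composite
\[
H^2(Y;\C)=H^2(\Pi^r;\C)\longrightarrow H^2(G_2;\C)\longrightarrow H^2(X;\C).
\]
By the Gysin sequence of the circle bundle, the kernel of the first arrow is
spanned by the nonzero class $c(T_2)$. The second arrow is injective, because a
$K(G_2,1)$ can be built from $X$ by attaching cells of dimension at least $3$.
Thus $\ker f^*=\C\,c(T_2)$.

Since $f^*$ preserves Hodge types, this line lies in a single $H^{p,q}(Y)$. Since
$c(T_2)$ is real, $p=q=1$. Each $\omega_k$ also has type $(1,1)$, and hence so
does $\gamma(T_2)$. By Lemma~\ref{lem:hodge}, $T_2$ commutes with the Weil
operator of $C_1$. This contradicts Lemma~\ref{lem:nocurve}.
\end{proof}

We can now prove Theorem~\ref{thm:main} in the following precise form.

\begin{theorem}\label{thm:explicit}
Let $r\ge5$ and let $N$ be sufficiently large. The fundamental groups $G_1$ and
$G_2$ of the circle bundles over $\Sigma^r$ with Euler classes $c(T_1)$ and
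$c(T_2)$ are finitely presented and residually finite, and
$\widehat G_1\cong\widehat G_2$. The group $G_1$ is the fundamental group of a
smooth projective surface, whereas $G_2$ is not K\"ahler. Different values of $r$
give non-isomorphic groups.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:rf} with Propositions~\ref{prop:profinite},
\ref{prop:kahler} and~\ref{prop:notkahler}. For the last assertion, both groups
have cohomological dimension $2r+1$.
\end{proof}

\begin{example}
For $r=5$ we obtain two closed aspherical $11$-manifolds. They are circle bundles
over $\Sigma^5$ whose Euler classes differ by
\[
c(T_1)-c(T_2)=2\sum_{k=2,3}\bigl(p_1^*a_k\cup p_3^*a_k+p_1^*b_k\cup p_3^*b_k\bigr).
\]
This change is invisible to finite quotients, but it destroys the K\"ahler
property.
\end{example}

\begin{thebibliography}{HLPSV}

\bibitem[Aka]{Aka} M.~Aka, \emph{Profinite completions and Kazhdan's property
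(T)}, Groups Geom. Dyn. \textbf{6} (2012), 221--229.

\bibitem[Cam]{Cam} F.~Campana, \emph{Remarques sur les groupes de K\"ahler
nilpotents}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{28} (1995), 307--316.

\bibitem[CT]{CT} J.~A. Carlson and D.~Toledo, \emph{Quadratic presentations and
nilpotent K\"ahler groups}, J. Geom. Anal. \textbf{5} (1995), 359--377.

\bibitem[Cat]{Cat} F.~Catanese, \emph{Fibred K\"ahler and quasi-projective
groups}, Adv. Geom. (2003), suppl., S13--S27; arXiv:math/0307065.

\bibitem[DP]{DP} T.~Delzant and P.~Py, \emph{K\"ahler groups, real hyperbolic
spaces and the Cremona group}, Compos. Math. \textbf{148} (2012), 153--184.

\bibitem[DFPR]{DFPR} J.~D. Dixon, E.~W. Formanek, J.~C. Poland and L.~Ribes,
\emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl.
Algebra \textbf{23} (1982), 227--231.

\bibitem[DHZ]{DHZ} Y.~Du, F.~Hao and K.~Zhu, \emph{Profinite non-rigidity of
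arithmetic lattices and the K\"ahler property}, arXiv:2609.31523 (2026).

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[Fun]{Fun} L.~Funar, \emph{Torus bundles not distinguished by TQFT
invariants}, Geom. Topol. \textbf{17} (2013), 2289--2344.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem[HL]{HL} H.~A. Hamm and L\^e D.~T., \emph{Lefschetz theorems on
quasi-projective varieties}, Bull. Soc. Math. France \textbf{113} (1985),
123--142.

\bibitem[HLPSV]{HLPSV} S.~Hughes, C.~Llosa Isenrich, P.~Py, M.~Stover and
S.~Vidussi, \emph{Profinite rigidity of K\"ahler groups: Riemann surfaces and
subdirect products}, arXiv:2501.13761 (2025).

\bibitem[Kne]{Kneser} M.~Kneser, \emph{Normalteiler ganzzahliger Spingruppen},
J. Reine Angew. Math. \textbf{311/312} (1979), 191--214.

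\bibitem[NS]{NS} M.~Newman and J.~R. Smart, \emph{Symplectic modulary groups},
Acta Arith. \textbf{9} (1964), 83--89.

\bibitem[Piw]{Piw} P.~Piwek, \emph{Profinite rigidity properties of central
extensions of 2-orbifold groups}, arXiv:2304.01105 (2023).

\bibitem[Rez]{Rez} A.~Reznikov, \emph{Structure of K\"ahler groups, I: second
cohomology}, arXiv:math/9903023 (1999).

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives
conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964),
4194--4196.

\bibitem[SV]{SV} A.~J. Sommese and A.~Van de Ven, \emph{Homotopy groups of
pullbacks of varieties}, Nagoya Math. J. \textbf{102} (1986), 79--90.

\bibitem[Ste]{Ste} P.~F. Stebe, \emph{Conjugacy separability of groups of integer
matrices}, Proc. Amer. Math. Soc. \textbf{32} (1972), 1--7.

\bibitem[Wil]{Wil} G.~Wilkes, \emph{Profinite rigidity for Seifert fibre spaces},
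Geom. Dedicata \textbf{188} (2017), 141--163.

\end{thebibliography}

\end{document}
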